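\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bs}{B^s_{p,r}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Euler equations and the inviscid limit]{A short proof of well-posedness for the Euler equations in $B^1_{\infty,1}$ and of the inviscid limit in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Li and Yin showed that the incompressible Navier-Stokes equations are locally well-posed in $B^s_{p,r}(\R^d)$, uniformly in the viscosity, and that the inviscid limit holds in the norm of this space. We give a short self-contained proof for the whole range of indices, including $B^{d/p+1}_{p,1}$ with $1\le p\le\infty$. Transport and pressure are treated together by one commutator formula. It gives one estimate for a single solution and one $L^p$ estimate for a pair of solutions, and the theorem follows from these two. The proof uses no paraproducts, no transport theory in Besov spaces and no regularization of the data.
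\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{align}\label{eq:NS}
\begin{cases}
\p_t u+u\cdot\na u-\e\De u=-\na P,\\
\dv u=0,\\
u(0)=u_0,
\end{cases}
\end{align}
for a velocity field $u:[0,T]\times\R^d\to\R^d$, with pressure $P=(-\De)^{-1}\dv(u\cdot\na u)$. This is the Navier-Stokes system when $\e>0$ and the Euler system when $\e=0$.

Convergence as $\e\to0$ for smooth data goes back to Swann \cite{Swann} and Kato \cite{Kato}. Masmoudi \cite{M} proved convergence in $H^s$ for data in $H^s$, $s>\frac d2+1$. Euler solutions in the borderline spaces $B^{d/p+1}_{p,1}$ were constructed by Vishik \cite{V} in the plane, by Chae \cite{Chae} for $1<p<\infty$, and by Pak and Park \cite{PP} for $p=\infty$; see also \cite[Chapter 7]{BCD}. Continuous dependence in these spaces, and the inviscid limit in their norm, are due to Guo, Li and Yin \cite{GLY}.

Our aim is to give a simpler proof of their theorem, which reads as follows. (The case $s>\frac dp+1$, $r=1$ is not listed in \cite{GLY}, but costs nothing.)

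\begin{thm}\label{th1.1}
Let $d\ge2$ and $1\le p\le\infty$, and suppose that
\begin{align}\label{eq:spr}
s>\frac dp+1,\ 1\le r<\infty,\qquad\text{or}\qquad s=\frac dp+1,\ r=1.
\end{align}
For $R>0$ put $B_R=\{\phi\in\Bs:\ \dv\phi=0,\ \norm{\phi}_{\Bs}\le R\}$. There is $T=T(R,s,p,r,d)>0$ such that, for all $u_0\in B_R$ and $\e\in[0,1]$, problem \eqref{eq:NS} has exactly one solution $S^\e_T(u_0)$ in $C([0,T];\Bs)$. These solutions have the following properties.

1) (Uniform bounds) For all $\e\in[0,1]$,
\begin{align}\label{UB1}
\norm{S^\e_T(u_0)}_{L^\infty_T\Bs}\le 2R.
\end{align}
If also $u_0\in B^\gamma_{p,r}$ with $\gamma>s$, then, with $C_\gamma=C(\gamma,s,p,r,d)$,
\begin{align}\label{UB2}
\norm{S^\e_T(u_0)}_{L^\infty_TB^\gamma_{p,r}}\le C_\gamma\norm{u_0}_{B^\gamma_{p,r}}.
\end{align}

2) (Uniform continuous dependence) Given $u_0\in B_R$ and $\eta>0$, there is $\delta>0$ such that every $\psi\in B_R$ with $\norm{\psi-u_0}_{\Bs}<\delta$ satisfies
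\begin{align}\label{UB3}
\sup_{\e\in[0,1]}\norm{S^\e_T(u_0)-S^\e_T(\psi)}_{L^\infty_T\Bs}<\eta.
\end{align}

3) (Inviscid limit) For every $u_0\in B_R$,
\begin{align}\label{UB4}
\lim_{\e\to0}\norm{S^\e_T(u_0)-S^0_T(u_0)}_{L^\infty_T\Bs}=0.
\end{align}
\end{thm}

\begin{rem}
The pressure is prescribed as in \cite{GLY}; the precise meaning is given in \eqref{eq:sol}. For $p<\infty$ this is no restriction, as explained there. For $p=\infty$ some prescription is needed for uniqueness, because of the solutions $u=a(t)$, $P=-a'(t)\cdot x$.
\end{rem}

\begin{rem}
We use $r<\infty$ only through the density of functions with compact spectrum. The proof therefore also works in the closure of these functions in $B^s_{p,\infty}$, $s>\frac dp+1$, that is, under the condition $2^{js}\norm{\De_ju_0}_{L^p}\to0$ of \cite[Remark 2]{GLY}. The inviscid limit can fail in the full space $B^s_{p,\infty}$, see \cite{YL}.
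\end{rem}

The proof in \cite{GLY} follows Bona and Smith \cite{BS}. One solves the equation with truncated data, bounds those solutions in $B^{s+1}_{p,r}$ and $B^{s+2}_{p,r}$, and proves four difference estimates, two in $B^{s-1}_{p,r}$ and two in $\Bs$. These rest on paraproduct estimates for the nonlinearity and the pressure, and on the Besov theory of transport-diffusion equations. Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ} later showed that continuity of a flow map follows abstractly from a Lipschitz bound in a weaker norm and a tame bound in a stronger one. This removes the difference estimates in the top norm. It still passes through regularized data, and the two bounds have to be supplied.

Our proof starts from the fact that the whole error in the equation for $\De_ju$, pressure included, is an integral of two increments of $u$ against a kernel (Lemma \ref{lem:comm}). Estimating that integral requires only a Lipschitz norm on one factor and an $L^p$ norm on the other. For solutions $u,v$ with viscosities $\e,\nu$ and data in $B_R$, this gives
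\begin{align*}
\norm{u(t)}_{(N)}&\le C\norm{u(0)}_{(N)},\\
\norm{u(t)-v(t)}_{L^p}&\le C\big(\norm{u(0)-v(0)}_{L^p}+|\e-\nu|\big)^{1/4}.
\end{align*}
Here $\norm{\cdot}_{(N)}$ is the $\Bs$ norm with the frequencies below $2^N$ damped. The first estimate contains \eqref{UB1} and \eqref{UB2}, and it keeps high frequencies uniformly small. The second gives uniqueness and controls the remaining frequencies. Together they give existence for the Euler equations, \eqref{UB3} and \eqref{UB4}. No difference is estimated dynamically in a Besov norm, and the endpoints $p=1$, $p=\infty$ and $s=\frac dp+1$ need no separate treatment.

The individual devices have earlier sources. The increment formula is that of Constantin, E and Titi \cite{CET}, with the Leray projector placed in the kernel. Increment formulas for the pressure appear in Constantin \cite{Con} and Isett \cite{Is}. Obtaining continuity from frequency-weighted norms is an idea of Koch and Tzvetkov \cite{KT}, close to Tao's frequency envelopes \cite{Tao,IT}. In Besov spaces, such weights are used in \cite{HR} for Euler a priori bounds with $1<p<\infty$, and in \cite{DLLY} for continuous dependence of compressible flows. Absorbing a logarithmic loss on a short time interval is a Yudovich-type argument, and our Step 2 is close to Cozzi's version of it \cite{Cozzi}. Our contribution is to combine these devices so that one commutator bound replaces the paradifferential estimates.

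\section{Preliminaries}

We write $\norm{\cdot}_p$ for the $L^p$ norm, set $\norm{f}_{C^{0,1}}=\norm f_\infty+\norm{\na f}_\infty$, and sum over the repeated index $m=1,\dots,d$. Constants depend only on $d,s,p,r$, unless a subscript shows otherwise.

Fix a smooth radial function $\chi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge\frac43$, and put $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. Let $\De_{-1}=\chi(D)$ and $\De_j=\varphi(2^{-j}D)$ for $j\ge0$. Let $S_j=\chi(2^{-j}D)=\sum_{k<j}\De_k$ for $j\ge0$, and $S_j=0$ for $j<0$. The Besov norm is
\[
\norm f_{\Bs}=\big\|(2^{js}\norm{\De_jf}_p)_{j\ge-1}\big\|_{\ell^r}.
\]
Let $X$ be the Banach space of divergence-free fields in $\Bs$. We shall use Bernstein's inequalities \cite[Lemma 2.1]{BCD}: if $\widehat f$ is supported in $\{|\xi|\le\lambda\}$ and $p\le q$, then $\norm{\na^kf}_q\le C_k\lambda^{k+d/p-d/q}\norm f_p$. Together with \eqref{eq:spr} they give $\Bs\hookrightarrow L^p\cap C^1_b$, where $C_b^1$ is the space of $C^1$ functions with finite $C^{0,1}$ norm.

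For $j\ge2$, both $S_{j-2}f$ and $S_{j-2}f\,S_{j-2}g$ have spectrum in $\{|\xi|\le\frac232^j\}$, and for $j\le1$ they vanish. Hence, for all $j\geq-1$,
\begin{align}\label{eq:supp}
\De_jS_{j-2}f=0,\qquad\De_j(S_{j-2}f\,S_{j-2}g)=0.
\end{align}

Let $\PP(\xi)=I-\xi\otimes\xi/|\xi|^2$ be the symbol of the Leray projector. For $q\in\mathbb Z$ define the matrix-valued Schwartz functions
\[
G^m_q=\mathcal F^{-1}\big(i\xi_m\PP(\xi)\varphi(2^{-q}\xi)\big)=2^{q(d+1)}G^m_0(2^q\cdot).
\]
By scaling, $\norm{G^m_q}_1\le C2^q$ and $\norm{\,|y|G^m_q}_1\le C$. Put $K^m_j=G^m_j$ for $j\ge0$ and $K^m_{-1}=\sum_{q<0}G^m_q$. The last series converges in $L^1$, so
\begin{align}\label{eq:K}
\int\min(1,|y|)\,|K^m_j(y)|\,dy\le C,\qquad j\ge-1.
\end{align}
Thus $K_j^m\in L^1$ is the kernel of $\De_j\PP\p_m$. For bounded divergence-free $v$,
\begin{align}\label{eq:cancel}
K^m_j*v=\p_m\De_jv,\qquad K^m_j*v^m=0,\qquad\int K^m_j\,dy=0.
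\end{align}
Indeed, the corresponding identities for each $G^m_q$ are immediate from its smooth symbol. For $j=-1$ we sum them over $q<0$, noting that the kernels of $\p_m\varphi(2^{-q}D)$ also add up, in $L^1$, to that of $\p_m\De_{-1}$.

For $u,v\in X$ we define $Q(u,v)=\PP(u\cdot\na v)$ by its dyadic blocks,
\[
\De_jQ(u,v)=K^m_j*(u^mv).
\]
It is divergence-free, and $Q(u,u)=u\cdot\na u+\na P$. A \emph{solution} of \eqref{eq:NS} is a function $u\in C([0,T];X)$ with $u(0)=u_0$ such that, in the sense of distributions,
\begin{align}\label{eq:sol}
\p_tu+Q(u,u)=\e\De u.
\end{align}
In particular $\De_ju\in C^1([0,T];L^p)$ for every $j$. If $p<\infty$ and $u\in C([0,T];X)$ solves \eqref{eq:NS} with any distribution $P$, then \eqref{eq:sol} holds automatically. In fact $u(t)-u_0+\int_0^t(Q(u,u)-\e\De u)\,d\tau$ is then curl-free and divergence-free, so its dyadic blocks are harmonic functions in $L^p$, and they vanish.

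The main lemma concerns the commutator
\[
\Gamma_j(u,v)=\De_jQ(u,v)-u\cdot\na\De_jv.
\]

\begin{lem}\label{lem:comm}
For $u,v\in X$ and $j\ge-1$,
\begin{align}
\norm{\Gamma_j(u,v)}_p+\norm{\Gamma_j(v,u)}_p&\le C\norm u_{C^{0,1}}\norm v_p,\label{eq:c1}\\
\norm{\Gamma_j(u,u)}_p&\le C\norm u_{C^{0,1}}\norm{u-S_{j-2}u}_p.\label{eq:c2}
\end{align}
\end{lem}

\begin{proof}
Expanding the product below and using \eqref{eq:cancel}, we find
\begin{align}\label{eq:CET}
\Gamma_j(u,v)(x)=\int K^m_j(y)\,\big(u^m(x-y)-u^m(x)\big)\big(v(x-y)-v(x)\big)\,dy.
\end{align}
The increment of $u$ is at most $2\min(1,|y|)\norm u_{C^{0,1}}$ pointwise, and that of $v$ is at most $2\norm v_p$ in $L^p$. Minkowski's inequality and \eqref{eq:K} now give \eqref{eq:c1}, whichever argument of $\Gamma_j$ is occupied by $u$.

Write $u=\ell+h$ with $\ell=S_{j-2}u$. By \eqref{eq:supp} we have $\Gamma_j(\ell,\ell)=0$, so
\[
\Gamma_j(u,u)=\Gamma_j(u,h)+\Gamma_j(h,\ell).
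\]
Since $\norm\ell_{C^{0,1}}\le C\norm u_{C^{0,1}}$, \eqref{eq:c2} follows from \eqref{eq:c1}.
\end{proof}

Next we introduce the damped norms. For a fixed $\gamma>s$ and an integer $N\ge-1$, let
\[
\omega_j=2^{js}\min(1,2^{j-N})^{\gamma-s},\qquad\norm f_{(N)}=\big\|(\omega_j\norm{\De_jf}_p)_{j\ge-1}\big\|_{\ell^r}.
\]
Each of these norms is equivalent to the $\Bs$ norm, and $\norm f_{(N)}\le\norm f_{(-1)}=\norm f_{\Bs}$.

\begin{lem}\label{lem:N}
Let $f\in\Bs$. As $N\to\infty$,
\begin{align}\label{eq:lim}
\norm f_{(N)}\to0\qquad\text{and}\qquad2^{N(\gamma-s)}\norm f_{(N)}\to\norm f_{B^\gamma_{p,r}}\in[0,\infty].
\end{align}
Moreover, with constants independent of $N$,
\begin{gather}
\norm f_{\Bs}\le C2^{Ns}\norm f_p+\norm f_{(N)},\label{eq:split}\\
\big\|(\omega_j\norm{f-S_{j-2}f}_p)_{j\ge-1}\big\|_{\ell^r}\le C_\gamma\norm f_{(N)}.\label{eq:hardy}
\end{gather}
\end{lem}

\begin{proof}
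The two limits follow from dominated and monotone convergence, respectively. For \eqref{eq:split}, use $\norm{\De_jf}_p\le C\norm f_p$ when $j<N$ and $\omega_j=2^{js}$ when $j\ge N$. Since $s\ge1$, we have $2\le\omega_{j+1}/\omega_j\le2^\gamma$. Therefore
\[
\omega_j\norm{f-S_{j-2}f}_p\le4^\gamma\sum_{k\ge j-2}2^{j-k}\,\omega_k\norm{\De_kf}_p,
\]
and Young's inequality for sequences gives \eqref{eq:hardy}.
\end{proof}

The last two lemmas are classical. We include their proofs to keep the argument self-contained.

\begin{lem}\label{lem:heat}
For $u,v\in X$ and $\tau>0$,
\[
\norm{e^{\tau\De}Q(u,v)}_{\Bs}\le C\tau^{-1/2}\norm u_{\Bs}\norm v_{\Bs}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:supp},
\[
\norm{\De_j(fg)}_p\le C\norm f_\infty\norm{g-S_{j-2}g}_p+C\norm g_\infty\norm{f-S_{j-2}f}_p.
\]
So \eqref{eq:hardy} with $N=-1$ and $\gamma=s+1$ shows that $\Bs$ is an algebra. Now $e^{\tau\De}Q(u,v)=\big(\sum_{q\in\mathbb Z}e^{\tau\De}G^m_q\big)*(u^mv)$. Writing $e^{\tau\De}G^m_q=(\De e^{\tau\De})\De^{-1}G^m_q$ for the second bound, we have $\norm{e^{\tau\De}G^m_q}_1\le C\min(2^q,\tau^{-1}2^{-q})$. The sum over $q$ is at most $C\tau^{-1/2}$.
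\end{proof}

\begin{lem}\label{lem:TD}
Let $\e\ge0$ and $u\in C([0,T];X)$. Let $f\in C^1([0,T];L^p)$ have spectrum in a fixed ball, and put $g=(\p_t+u\cdot\na-\e\De)f$. Then
\[
\norm{f(t)}_p\le\norm{f(0)}_p+\int_0^t\norm{g(\tau)}_p\,d\tau.
\]
\end{lem}

\begin{proof}
Fix $t<T$, and let $\Phi_h$ be the flow of the autonomous field $-u(t,\cdot)$. It preserves Lebesgue measure, so $F(h)=(e^{h\e\De}f(t))\circ\Phi_h$ satisfies $\norm{F(h)}_p\le\norm{f(t)}_p$ for $h\ge0$. We have $F'(0)=(\e\De f-u\cdot\na f)(t)$. Also $F''(h)$ is bounded in $L^p$, because $u(t)\in C^1_b$ and all spatial derivatives of $f(t)$ lie in $L^p$. Hence $f(t+h)=F(h)+hg(t)+o(h)$ in $L^p$ as $h\downarrow0$. The Lipschitz function $t\mapsto\norm{f(t)}_p$ thus has derivative at most $\norm{g(t)}_p$ almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{th1.1}}

Applying $\De_j$ to \eqref{eq:sol}, we see that every solution satisfies
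\begin{align}\label{eq:block}
(\p_t+u\cdot\na-\e\De)\De_ju=-\Gamma_j(u,u).
\end{align}
We take $T=c/R$. The constant $c\in(0,1]$ depends only on $d,s,p,r$, and is subject to one smallness condition in Step 1 and one in Step 2.

\medskip
{\bf Step 1.} \emph{Bounds for one solution, and existence for $\e>0$.}

Let $u$ be any solution, with $\e\in[0,1]$ and $u_0\in B_R$, on an interval $[0,T']\subset[0,T]$. By \eqref{eq:block}, Lemma \ref{lem:TD} and \eqref{eq:c2},
\[
\norm{\De_ju(t)}_p\le\norm{\De_ju_0}_p+C\int_0^t\norm u_{\Bs}\norm{u-S_{j-2}u}_p\,d\tau.
\]
Multiply by $\omega_j$, take the $\ell^r$ norm, and use Minkowski's inequality and \eqref{eq:hardy}. The function $\norm{u(t)}_{(N)}$ is finite and continuous, so Gronwall's lemma gives
\begin{align}\label{eq:apriori}
\norm{u(t)}_{(N)}\le\norm{u_0}_{(N)}\exp\Big(C_\gamma\int_0^t\norm u_{\Bs}\,d\tau\Big).
\end{align}
Let $C_0$ be the constant obtained here for $\gamma=s+1$, and require $e^{2C_0c}<2$. Then \eqref{eq:apriori} with $N=-1$ shows that there is no first time at which $\norm{u(t)}_{\Bs}=2R$. Consequently, for every $\gamma>s$ and $N\ge-1$,
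\begin{align}\label{eq:one}
\norm{u(t)}_{\Bs}\le2R,\qquad\norm{u(t)}_{(N)}\le C_\gamma\norm{u_0}_{(N)},\qquad t\in[0,T'].
\end{align}
Multiplying the second inequality by $2^{N(\gamma-s)}$ and letting $N\to\infty$, we get from \eqref{eq:lim} that $\norm{u(t)}_{B^\gamma_{p,r}}\le C_\gamma\norm{u_0}_{B^\gamma_{p,r}}$. So every solution obeys the bounds in part 1).

Now let $\e>0$. Since $r<\infty$, the heat flow is a strongly continuous contraction semigroup on $X$. In the equation
\[
u(t)=e^{\e t\De}u_0-\int_0^te^{\e(t-\tau)\De}Q(u,u)(\tau)\,d\tau,
\]
the integral defines a bilinear map on $C([0,T'];X)$ of norm at most $C(T'/\e)^{1/2}$, by Lemma \ref{lem:heat}. For any datum of norm at most $2R$, the contraction principle therefore gives a solution on an interval whose length depends only on $\e$ and $R$. By \eqref{eq:one} we can restart finitely many times and reach time $T$.

\medskip
{\bf Step 2.} \emph{Comparison of two solutions in $L^p$.}

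Let $u,v$ be solutions on $[0,T]$, with viscosities $\e,\nu\in[0,1]$ and data $\phi,\psi\in B_R$. Put $w=u-v$ and $\rho=\norm{\phi-\psi}_p+|\e-\nu|$. We claim that
\begin{align}\label{eq:two}
\norm w_{L^\infty_TL^p}\le C_R\,\rho^{1/4}.
\end{align}
Subtracting the equations \eqref{eq:block} for $u$ and $v$ gives
\[
(\p_t+u\cdot\na-\e\De)\De_jw=-w\cdot\na\De_jv-\Gamma_j(u,w)-\Gamma_j(w,v)+(\e-\nu)\De\De_jv.
\]
By \eqref{eq:c1} and \eqref{eq:one}, the first three terms on the right have total $L^p$ norm at most $C_1R\norm w_p$, where $C_1$ does not depend on $j$ or $c$. Since $s\ge1$, the last term has norm at most $CR2^j|\e-\nu|$. As $RT\le1$, Lemma \ref{lem:TD} yields
\[
\norm{\De_jw(t)}_p\le C2^j\rho+C_1R\int_0^t\norm w_p\,d\tau,\qquad j\ge-1.
\]
Let $n\ge0$ be an integer. We sum this over the $n$ indices $-1\le j\le n-2$. For the other indices we use $\norm{\De_jw}_p\le CR2^{-j}$, which follows from \eqref{eq:one}. The result is
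\[
\norm{w(t)}_p\le C(2^n\rho+R2^{-n})+nC_1R\int_0^t\norm w_p\,d\tau.
\]
Require $e^{C_1c}\le\sqrt2$. Gronwall's lemma then gives
\[
\norm w_{L^\infty_TL^p}\le C(2^n\rho+R2^{-n})\,2^{n/2}.
\]
If $0<\rho\le1$, choose $n$ with $2^n\le\rho^{-1/2}<2^{n+1}$. If $\rho=0$, let $n\to\infty$. If $\rho>1$, just use $\norm w_p\le CR$. This proves \eqref{eq:two}, and in particular uniqueness for every $\e\in[0,1]$.

\medskip
{\bf Step 3.} \emph{Existence for $\e=0$, continuous dependence and the inviscid limit.}

Take $\gamma=s+1$, and let $u,v$ be as in Step 2. By \eqref{eq:one},
\[
\norm{w(t)}_{(N)}\le C\big(\norm\phi_{(N)}+\norm\psi_{(N)}\big)\le C\big(2\norm\phi_{(N)}+\norm{\phi-\psi}_{\Bs}\big).
\]
Insert this and \eqref{eq:two} into \eqref{eq:split}. For every $N$ we obtain
\begin{equation}\label{eq:final}
\begin{split}
\norm{u-v}_{L^\infty_T\Bs}\le{}&C\norm\phi_{(N)}+C\norm{\phi-\psi}_{\Bs}\\
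&+C_R2^{Ns}\big(\norm{\phi-\psi}_{\Bs}+|\e-\nu|\big)^{1/4}.
\end{split}
\end{equation}
By \eqref{eq:lim}, the first term on the right can be made arbitrarily small by a choice of $N$ that depends only on $\phi$. Once $N$ is fixed, the other two terms tend to zero with $\norm{\phi-\psi}_{\Bs}+|\e-\nu|$.

First take $\phi=\psi=u_0$ and $\e,\nu>0$. Then \eqref{eq:final} shows that $S^\e_T(u_0)$ is Cauchy in $C([0,T];X)$ as $\e\to0$. We can pass to the limit in $L^p$ in the identity
\[
\De_ju(t)=\De_ju_0+\int_0^t\big(\e\De\De_ju-K^m_j*(u^mu)\big)\,d\tau,\qquad u=S^\e_T(u_0),
\]
so the limit solves \eqref{eq:sol} with $\e=0$. It is unique by Step 2, and we denote it by $S^0_T(u_0)$. This proves existence for the Euler equations and \eqref{UB4}.

Steps 1 and 2 apply to this solution too. Hence \eqref{UB1}, \eqref{UB2} and \eqref{eq:final} hold for all viscosities in $[0,1]$. Finally, taking $\phi=u_0$ and $\nu=\e$ in \eqref{eq:final} gives \eqref{UB3}, since the right-hand side is then independent of $\e$. \qed

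\end{document}
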